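# Optimal Readout of One-particle Reduced Density Matrices in Variational Quantum Eigensolvers

Claude

*Autonomous unpublished manuscript*

## Abstract

The variational quantum eigensolver (VQE) minimizes the energy, whereas many molecular properties depend on the one-particle reduced density matrix (1-RDM). Lima et al. improved these properties with a second phase that penalizes the root-mean-square deviation (RMSD) between consecutive 1-RDMs, but this gives no bound on the true error. We give a second phase with a proved error relative to the exact ground-state 1-RDM. It filters the VQE state, under standard gap and overlap assumptions, and measures $t$ copies jointly. For $N$ electrons in $M\ge2N$ spin orbitals, we prove that the number of copies needed for a small RMSD $\varepsilon$ is

$$\Theta\!\left(\frac{N}{\varepsilon^2\min\{t,\sqrt{tN},M\}}\right).$$

The upper bound holds for arbitrarily correlated states. The lower bound covers all adaptive measurements on at most $t$ copies at a time. We also determine the optimal cost for individual matrix elements, $\Theta((1+N/t)/\varepsilon^2)$, and for the operator norm, $\Theta((1+N/t)M/\varepsilon^2)$. Compared with the best fermionic shadow bounds, the number of state preparations falls by a factor of order up to $M$ for the RMSD and up to $N$ for the other two errors. All results are analytical.

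## 1 Introduction

Electronic structure calculations are expected to predict charge distributions as well as energies. Dipole moments, electron densities, electrostatic potentials and atomic charges are all determined by the 1-RDM. On a quantum computer, VQE [1] supplies an approximate ground state from which this matrix can be measured. However, the energy error is quadratic in the wavefunction error, while the 1-RDM error is generally linear.

Lima, Teixeira, Silva and Longo [2] addressed this problem with a two-phase algorithm. After minimizing the energy, they add the RMSD between consecutive 1-RDMs to the cost function. Their simulations of CH$_5^+$ show substantially better properties. Two questions remain: how to guarantee that the output is close to the exact 1-RDM, and how many state preparations such a guarantee requires.

Earlier work follows two directions. The first improves the state. Tilly et al. [3] combined VQE with orbital optimization, Lin and Tong [4] constructed efficient ground-state filters, and Zhang et al. [5] used filtering to estimate properties.

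The second direction improves the measurement. Zhao et al. [6] introduced fermionic classical shadows, and Low [7] reached RMSD $\varepsilon$ with $O(N/\varepsilon^2)$ copies. Koizumi et al. [8] obtained this cost for every matrix element and proved it optimal among adaptive single-copy measurements (see also [9]). Christensen and Zhao [10] obtained $O(NM\log M/\varepsilon^2)$ for the operator norm. Joint measurements can do better, as in shadow tomography [11]. The two-copy method of King et al. [12] estimates all elements with a cost logarithmic in $M$, but proportional to $\varepsilon^{-4}$.

The dependence on the number of jointly measured copies is understood for full qudit tomography [13–16]. For fermionic Gaussian states, the unrestricted optimum is known [17]. Rubin [18] proved few-copy lower bounds for these states and matched them near the vacuum. Near the maximally mixed state, he left open whether a saving linear in the block size can be attained.

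This work determines that dependence for the 1-RDM of arbitrary $N$-electron states, at every filling and block size, and uses it to build a second phase for VQE. The filter is taken from [4]. The measurement adapts the quasi-purification of Pelecanos et al. [16], which builds on Tang et al. [19]. Their analysis concerns independent particles, whereas electrons within one molecule are correlated. Our main new ingredient is a bound on the permutation symmetry of several copies of a correlated state (Lemma 2). It controls both the noise of the estimator and the information available to any competing measurement.

Section 2 defines the error measures and the algorithm. Section 3 gives the guarantees, their consequences for molecular properties, and their optimality. Section 4 concludes. The longer proofs are in the Supplementary Materials.

## 2 Methods

This section first recalls the two-phase VQE and the relation between the 1-RDM and molecular properties. It then describes the new second phase and the model in which its cost is counted.

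### 2.1 Variational Quantum Eigensolver

Let $H$ act on the $N$-electron space $\Lambda^N\subset(\mathbb C^M)^{\otimes N}$. We assume $1\le N\le M/2$, since larger fillings follow by exchanging particles and holes. With an active space, $N$ and $M$ count active electrons and spin orbitals, and "exact" refers to that space.

Phase 1 minimizes $E(\theta)=\langle\Psi(\theta)|H|\Psi(\theta)\rangle$. Phase 2 of [2] minimizes $w_EE+w_{\rm RDM}\Delta_{\rm RDM}$, where $\Delta_{\rm RDM}$ is the RMSD from the previous iterate.

Convergence of this procedure does not imply accuracy. Take one electron, $H=a_2^\dagger a_2$, and the ansatz

$$\cos\varphi\,|1\rangle+\sin\varphi\,|2\rangle,\qquad \varphi=\chi(1+\sin^2\theta),\qquad 0<\chi\le\pi/4 .$$

An iteration at $\theta=0$ globally minimizes both terms and has $\Delta_{\rm RDM}=0$. Its off-diagonal 1-RDM error is nevertheless $\sin\chi\cos\chi$.

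### 2.2 Reduced Density Matrix and Molecular Properties

For a state $\rho$ on $\Lambda^N$, define $\gamma_{pq}=\operatorname{tr}(\rho\,a_q^\dagger a_p)$. Then $0\le\gamma\le I$ and $\operatorname{tr}\gamma=N$. A Hermitian matrix $A$ defines the observable $\hat A=\sum_{pq}A_{pq}a_p^\dagger a_q$, with mean $\operatorname{tr}(A\gamma)$. Every 1-RDM property studied in [2] is obtained from such means and known nuclear or frozen-orbital terms.

For a random estimate $\tilde\gamma$ we use three errors:

$$e_{\rm RMSD}^2=\frac{\mathbb E\|\tilde\gamma-\gamma\|_F^2}{M^2},\qquad e_{\rm el}^2=\max_{p,q}\mathbb E|\tilde\gamma_{pq}-\gamma_{pq}|^2,\qquad e_{\rm op}^2=\mathbb E\|\tilde\gamma-\gamma\|^2 .$$

Here $\|\cdot\|_F$ is the Frobenius norm and $\|\cdot\|$ is the operator norm, so $e_{\rm RMSD}\le e_{\rm el}\le e_{\rm op}$. The first error is the metric of [2], measured from the true matrix. Summing over spin increases it by a factor of at most $2\sqrt2$.

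Throughout, $\{X_a\}$ is a Frobenius-orthonormal basis of the Hermitian $M\times M$ matrices. Since $\sum_aX_a\otimes X_a$ is the swap operator,

$$\sum_aX_aBX_a=(\operatorname{tr}B)I,\qquad \sum_a\hat X_a^2=N(M-N+1)\ \text{ on }\Lambda^N. \tag{1}$$

### 2.3 Refinement of the State

Suppose that $H$ has a unique ground state $\Psi_0$, with 1-RDM $\gamma_0$. We make the usual assumptions for filtering:

- A block encoding of $H/\alpha$ is available.
- Numbers $\mu$ and $\Delta>0$ are known such that the two lowest eigenvalues obey $E_0\le\mu-\Delta/2$ and $E_1\ge\mu+\Delta/2$.
- The Phase 1 state obeys $|\langle\Psi_0|\Psi(\theta)\rangle|^2\ge p$ for a known $p>0$.

Lin and Tong [4] implement a heralded operator $P_\eta$ with $\|P_\eta-|\Psi_0\rangle\langle\Psi_0|\|\le\eta$, using $O((\alpha/\Delta)\log(1/\eta))$ calls to the block encoding. We apply it to each register separately and prepare that register again if it fails.

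### 2.4 Joint Readout of the 1-RDM

A block of $t$ copies contains $tN$ electrons. Schur–Weyl duality and the Cauchy decomposition give

$$(\mathbb C^M)^{\otimes tN}=\bigoplus_\lambda V_\lambda^M\otimes S_\lambda,\qquad \operatorname{Sym}^{tN}(\mathbb C^M\otimes\mathbb C^r)=\bigoplus_\lambda V_\lambda^M\otimes V_\lambda^r .$$

The sums run over Young diagrams with $tN$ boxes. The space $S_\lambda$ is an irreducible representation of the permutation group. The space $V_\lambda^d$ is an irreducible representation of $U(d)$, and is present when $\lambda$ has at most $d$ rows.

Each block is processed as follows.

1. Measure $\lambda$, and let $r$ be its number of rows.
2. Discard $S_\lambda$ and append the maximally mixed state of $V_\lambda^r$. By the second decomposition, the result is a state of $tN$ bosons in $Mr$ modes.
3. Measure every mode by heterodyne detection, that is, with the coherent-state measurement $|z\rangle\langle z|\,d^2z/\pi$. Arrange the outcomes in an $M\times r$ matrix $Z$.

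From $n$ copies, with $n$ a multiple of $t$, the output is

$$\tilde\gamma=\frac1n\sum_{b=1}^{n/t}\left(Z_bZ_b^\dagger-r_bI\right). \tag{2}$$

Steps 1 and 2 are the quasi-purification of [16], applied to individual electrons. If an ensemble $N$-representable output is required, one can project $\tilde\gamma$ onto the convex set $\{0\le\gamma\le I,\ \operatorname{tr}\gamma=N\}$ [20]. This cannot increase the RMSD.

### 2.5 Computational Model and Circuit Details

A *$t$-copy protocol* measures at most $t$ fresh copies in each round and keeps only classical information between rounds. Its measurements and block sizes may depend on all earlier outcomes. Its cost is the maximum total number of copies.

One block of our readout can be implemented on qubits to precision $\delta$ with $\operatorname{poly}(t,M,\log(1/\delta))$ gates. Occupation strings are converted to first quantization by antisymmetrization [21]. Steps 1 and 2 use the Schur transform [22] and the circuit of [19]. A further Schur transform, for the one-row diagram, gives the bosonic occupation registers.

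For Step 3, write $z=\sqrt x\,e^{i\phi}$, so that $\langle z|m\rangle=(x^me^{-x}/m!)^{1/2}e^{-im\phi}$. It suffices to prepare and measure a pointer with density $x^me^{-x}/m!$, controlled on $m\le tN$. The angle $\phi$ is then measured by a Fourier transform after a uniformly random phase shift. Below we analyze the ideal measurement.

## 3 Results and discussion

### 3.1 Improving the 1-RDM with Joint Readout

Define

$$G_t=\min\{t,\sqrt{tN},M\},\qquad h_t=\max\{1,N/t\}.$$

**Theorem 1.** *For every state $\rho$ on $\Lambda^N$, the estimator (2) is unbiased. For every Hermitian $A$,*

$$\operatorname{Var}\operatorname{tr}(A\tilde\gamma)=\frac1n\left[\operatorname{Var}_\rho(\hat A)+\operatorname{tr}(\gamma A^2)+\frac{\mathbb Er}{t}\operatorname{tr}A^2\right]. \tag{3}$$

*Moreover, with a universal constant $C$,*

$$e_{\rm RMSD}^2\le\frac{13N}{nG_t},\qquad e_{\rm el}^2\le\frac{13h_t}{n},\qquad e_{\rm op}^2\le C\left(\frac{h_tM}{n}+\frac{M^2}{n^2}\right). \tag{4}$$

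The proof uses two lemmas. The first says that the readout behaves as a noisy occupation measurement in every orbital basis.

**Lemma 1.** *Fix an orthonormal basis $u_1,\dots,u_M$, and let $K_i$ be the total occupation of $u_i$ in a block. The joint law of $r$ and the numbers $u_i^\dagger ZZ^\dagger u_i$ is obtained as follows. Measure the commuting observables $\lambda,K_1,\dots,K_M$ on $\rho^{\otimes t}$, and then draw independent Gamma variables of shapes $K_i+r$ and unit scale.*

*Proof.* The $K_i$ are generators of $U(M)$, so they commute with $\lambda$ and act only on $V_\lambda^M$. Step 2 therefore preserves their joint law with $\lambda$. After that step, $K_i$ counts the bosons in the $r$ modes belonging to $u_i$.

Heterodyne detection is covariant under mode rotations, so we may take $u_i$ to be the standard basis. Integrating over the phases of the outcomes makes the measurement diagonal in the occupation basis. A mode with $m$ bosons gives $|z|^2$ the Gamma law of shape $m+1$. Summing over $r$ modes proves the claim. ∎

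The added noise is thus governed by $r$. The next lemma bounds it independently of the basis size and of the strength of correlation.

**Lemma 2.** *For every state $\rho$ on $\Lambda^N$, the number of rows measured on $\rho^{\otimes t}$ satisfies*

$$(\mathbb Er^2)^{1/2}\le11\sqrt{N\max\{t,N\}} .$$

The proof is in Section S1.

*Proof of Theorem 1.* Apply Lemma 1 in an eigenbasis of $A$, with eigenvalues $A_i$. Given $r$ and the $K_i$, the variable $\operatorname{tr}[A(ZZ^\dagger-rI)]$ has mean $\sum_iA_iK_i$ and variance $\sum_iA_i^2(K_i+r)$. The first sum is distributed as the total of $t$ independent measurements of $\hat A$. Unbiasedness and (3) follow from the law of total variance and the independence of the blocks.

Summing (3) over $A=X_a$ and using (1) gives

$$n\,\mathbb E\|\tilde\gamma-\gamma\|_F^2=N(2M-N+1)-\operatorname{tr}\gamma^2+\frac{M^2\,\mathbb Er}{t}.$$

Hence $n\,e_{\rm RMSD}^2\le2N/M+\mathbb Er/t$. Lemma 2 gives $\mathbb Er/t\le11N/G_t$, which proves the first bound.

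The real and imaginary parts of an off-diagonal element each have $\operatorname{Var}_\rho(\hat A)\le1/4$ and $\operatorname{tr}A^2=1/2$. A diagonal element has $\operatorname{Var}_\rho(\hat A)\le1/4$ and $\operatorname{tr}A^2=1$. Since $\gamma\le I$, we obtain $n\,e_{\rm el}^2\le3/2+\mathbb Er/t\le13h_t$.

For the operator norm, put $R=\sum_br_b$ and fix a unit vector $u$. By Lemma 1, $n\,u^\dagger\tilde\gamma u+R$ is conditionally a Gamma variable of shape $K+R$. Here $K\le n$ is binomial with mean $n\,u^\dagger\gamma u$. A Gamma variable of shape $a$ deviates from $a$ by more than $\sqrt{2ax}+x$ with probability at most $2e^{-x}$ [23]. Together with Hoeffding's inequality for $K$, this gives

$$n|u^\dagger(\tilde\gamma-\gamma)u|\le\sqrt{nx/2}+\sqrt{2(n+R)x}+x$$

except with probability $4e^{-x}$.

The unit sphere has a $1/4$-net with at most $9^{2M}$ points, and the norm of a Hermitian matrix is at most twice its largest absolute quadratic form on that net. Taking $x=6M+y$, we get

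$$n\|\tilde\gamma-\gamma\|\le5\sqrt{(n+R)x}+2x \tag{5}$$

except with probability $e^{-y}$.

Let $x_*$ be the random value of $x$ that gives equality in (5). The tail bound implies $\mathbb Ex_*^2=O(M^2)$. Lemma 2 and Minkowski's inequality give $(\mathbb E(n+R)^2)^{1/2}\le12h_tn$. Squaring (5) at $x_*$ and applying Cauchy–Schwarz proves the last bound. ∎

For $t\le N$, the gain is linear in the block size. With $t=N$, every element is obtained with root-mean-square error $\varepsilon\le N^{-1/2}$ from $O(1/\varepsilon^2)$ copies, whatever the size of the molecule. Single-copy measurements cannot achieve this [8].

It is essential to process all the electrons. Keeping one electron from each copy and applying optimal qudit tomography to $\gamma/N$ gives only $e_{\rm RMSD}^2=O(N^2/(n\min\{\sqrt t,M\}))$. This is worse by a factor of order at least $N$.

### 3.2 Reaching the Exact Ground-state 1-RDM

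**Theorem 2.** *Under the assumptions of Section 2.3, let $0<\varepsilon\le1$ and $\eta=\varepsilon\sqrt p/4$. Apply the readout to $n$ accepted copies. Each of the three errors relative to $\gamma_0$ is at most the corresponding error bound of Theorem 1 plus $\varepsilon/3$. In particular,*

$$n\ge\frac{30N}{G_t\,\varepsilon^2}\quad\Longrightarrow\quad \frac{\mathbb E\|\tilde\gamma-\gamma_0\|_F^2}{M^2}\le\varepsilon^2 .$$

*The expected number of ansatz executions is at most $2n/p$. Each is followed by $O((\alpha/\Delta)\log(2/(\varepsilon p)))$ calls to the block encoding. The accepted state has energy at most $E_0+\alpha\varepsilon^2$.*

*Proof.* The vector $P_\eta\Psi(\theta)$ has norm at least $\sqrt p-\eta\ge3\sqrt p/4$, so it is accepted with probability at least $p/2$. Its component orthogonal to $\Psi_0$ has norm at most $\eta$. The normalized state is therefore within trace distance $\varepsilon/3$ of $\Psi_0$, and its energy error is at most $2\alpha(\varepsilon/3)^2$.

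The occupation of any orbital is a projector, so the 1-RDM of this state obeys $\|\gamma-\gamma_0\|\le\varepsilon/3$. The triangle inequality gives the error bounds, and $13/30<(2/3)^2$ gives the stated value of $n$. ∎

The ansatz now affects the cost through $p$, but it no longer limits the accuracy. If the filter is omitted, Theorem 1 still applies to the VQE state itself, with no assumption on $H$. It therefore also reduces the number of copies needed to evaluate $\Delta_{\rm RDM}$ in the algorithm of [2].

### 3.3 Improving Molecular Properties

#### 3.3.1 Dipole Moment, Electrostatic Potential and Mulliken Populations

Each dipole component, potential value and atomic population equals $\operatorname{tr}(A\gamma)$ plus a known constant. Equation (3) and Lemma 2 give

$$\operatorname{Var}\operatorname{tr}(A\tilde\gamma)\le\frac{\operatorname{Var}_\rho(\hat A)+12h_t\operatorname{tr}A^2}{n}.$$

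The first term is the variance obtained by spending all $n$ copies on direct measurements of that one property. For $t\ge N$, the extra variance incurred by measuring all properties together is at most $12\operatorname{tr}A^2/n$. The property may be chosen after the measurement.

#### 3.3.2 Electron Density and Natural Occupations

Let $\phi_p$ be the spin orbitals, and let $\varrho$ and $\tilde\varrho$ be the densities computed from $\gamma$ and $\tilde\gamma$. Each spin component of the density is a quadratic form of the 1-RDM. Hence, at all points simultaneously,

$$|\tilde\varrho(\mathbf x)-\varrho(\mathbf x)|\le\|\tilde\gamma-\gamma\|\sum_p|\phi_p(\mathbf x)|^2 .$$

By Weyl's inequality, every natural occupation number also has error at most $\|\tilde\gamma-\gamma\|$. With $t=N$, this norm is reduced to $\varepsilon$ with $O(M/\varepsilon^2)$ copies.

### 3.4 Optimality of the Measurement Cost

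**Theorem 3.** *For every $t$-copy protocol using at most $n$ copies, the worst-case errors over states on $\Lambda^N$ satisfy*

$$e_{\rm RMSD}^2\ge\frac{N^2}{88\,nNG_t+2352\,M^3}, \tag{6}$$

$$e_{\rm el}^2\ge\max\left\{\frac{N}{88\,nt+18816\,N^2},\ \frac1{16(n+2)}\right\}, \tag{7}$$

$$e_{\rm op}^2\ge\max\left\{\frac{NM}{144(nt+NM)},\ \frac{M-N}{4(n+M)}\right\}. \tag{8}$$

*If $n\ge2$ and $\max\{n,M\}\le10^{-3}\binom MN^{1/4}$, then half of the bound (6) holds even when the state is promised to be pure.*

The proof is in Sections S2–S4. At fixed filling and large $M$, the condition for pure states includes every polynomial number of copies.

Theorems 1 and 3 give Table 1. Rounding $n$ to whole blocks changes only constants in the stated ranges. Indeed, blocks larger than $\lceil M^2/N\rceil$ are never needed for the RMSD, and blocks larger than $N$ are never needed for the other errors.

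**Table 1.** Copies needed for error $\varepsilon$, where $c>0$ is a universal constant.

| Error | Fermionic shadows | Optimal $t$-copy cost (this work) | Large $t$ | Range |
|---|---|---|---|---|
| RMSD | $O(N/\varepsilon^2)$ [7] | $\Theta(N/(G_t\varepsilon^2))$ | $N/(M\varepsilon^2)$ | $\varepsilon\le cN/M^{3/2}$ |
| Element | $\Theta(N/\varepsilon^2)$ [8] | $\Theta(h_t/\varepsilon^2)$ | $1/\varepsilon^2$ | $\varepsilon\le c/\sqrt N$ |
| Operator norm | $O(NM\log M/\varepsilon^2)$ [10] | $\Theta(h_tM/\varepsilon^2)$ | $M/\varepsilon^2$ | $\varepsilon\le c$ |

The lower bounds concern readout from copies of an unknown state. They do not restrict methods that exploit the Hamiltonian during readout [24] or use the inverse preparation circuit. For example, gradient estimation reaches element error $\varepsilon$ with $\tilde O(\sqrt{NM}/\varepsilon)$ coherent calls to the circuit and its inverse [25]. Our readout with one block needs $O(\varepsilon^{-2}+\sqrt N/\varepsilon)$ preparations and no inverse. It improves on that bound when $\varepsilon\gg(NM)^{-1/2}$, while gradient estimation is better at much higher precision.

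## 4 Conclusion

We have given a second phase for VQE whose 1-RDM has a proved error relative to the exact ground state. Its readout uses the optimal number of copies, up to universal constants, for every block size and for three error measures. Joint measurement removes the factor $N$ that single-copy methods must pay for each matrix element, and saves a factor of order up to $M$ in the RMSD.

These savings are asymptotic and count state preparations. The method needs several registers and deeper circuits than that of [2], so it is suited to fault-tolerant calculations in which state preparation dominates the cost. We report no simulations and claim no advantage for the small active spaces used for CH$_5^+$. Shallower readout circuits and the corresponding tradeoff for the 2-RDM are natural next steps.

## References

1. A. Peruzzo et al., Nat. Commun. 5, 4213 (2014).
2. A. M. de Lima, E. S. Teixeira, E. D. R. de Aguiar Silva, R. L. Longo, arXiv:2507.07667.
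3. J. Tilly et al., Phys. Rev. Research 3, 033230 (2021).
4. L. Lin, Y. Tong, Quantum 4, 372 (2020).
5. R. Zhang, G. Wang, P. Johnson, Quantum 6, 761 (2022).
6. A. Zhao, N. C. Rubin, A. Miyake, Phys. Rev. Lett. 127, 110504 (2021).
7. G. H. Low, arXiv:2208.08964.
8. Y. Koizumi, K. Wada, T. P. Takama, N. Yoshioka, arXiv:2606.30601.
9. M. West, M. Cerezo, M. Larocca, arXiv:2606.27254.
10. A. Christensen, A. Zhao, arXiv:2602.05058.
11. S. Aaronson, *Shadow tomography of quantum states*, STOC 2018.
12. R. King, D. Gosset, R. Kothari, R. Babbush, PRX Quantum 6, 010336 (2025).
13. S. Chen, J. Li, A. Liu, *An optimal tradeoff between entanglement and copy complexity for state tomography*, STOC 2024.
14. U. Keskin, J. Luo, M. Majid, M. Radzihovsky, arXiv:2609.05718.
15. A. Pelecanos, J. Spilecki, J. Wright, *The debiased Keyl's algorithm*, preprint (2025).
16. A. Pelecanos, J. Spilecki, E. Tang, J. Wright, arXiv:2511.15806.
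17. S. Chen, M. Fanizza, F. Girardi, L. Lami, F. A. Mele, M. Walter, F. Witteveen, arXiv:2607.11847.
18. R. Rubin, arXiv:2611.07271.
19. E. Tang, J. Wright, M. Zhandry, *Conjugate queries can help*, preprint (2025).
20. A. J. Coleman, Rev. Mod. Phys. 35, 668 (1963).
21. D. W. Berry et al., npj Quantum Inf. 4, 22 (2018).
22. D. Bacon, I. L. Chuang, A. W. Harrow, Phys. Rev. Lett. 97, 170502 (2006).
23. B. Laurent, P. Massart, Ann. Statist. 28, 1302 (2000).
24. C.-F. Chen, R. King, arXiv:2512.10247.
25. W. J. Huggins et al., arXiv:2111.09283; Y. Koizumi, K. Wada, W. Mizukami, N. Yoshioka, arXiv:2505.00697.
26. M. R. Christiansen, *Hilbert–Schmidt estimates for fermionic 2-body operators*, Commun. Math. Phys. (2024); F. Visconti, *Hilbert–Schmidt norm estimates for fermionic reduced density matrices* (2026).
27. R. D. Gill, B. Y. Levit, Bernoulli 1, 59 (1995).
28. D. Bruß, C. Macchiavello, Phys. Lett. A 253, 249 (1999).
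29. S. Chen, J. Cotler, H.-Y. Huang, J. Li, *Exponential separations between learning with and without quantum memory*, FOCS 2021.
30. B. Beauzamy, E. Bombieri, P. Enflo, H. L. Montgomery, J. Number Theory 36, 219 (1990).

## Supplementary Materials

### S1 Number of Rows: Proof of Lemma 2

For a state $\tau$ on $\Lambda^m$, let $\tau^{(j)}$ be $\binom mj$ times its $j$-particle marginal, and zero if $j>m$. Put $s_j(\tau,\rho)=\operatorname{tr}(\tau^{(j)}\rho^{(j)})\ge0$. Let $\mathcal A_k$ be the antisymmetrizing projector on $k$ particles.

For any operator $X$ supported on $\Lambda^m\otimes\Lambda^b$,

$$\binom{m+b}{b}\operatorname{tr}(\mathcal A_{m+b}X)=\sum_j(-1)^j\binom mj\binom bj\operatorname{tr}(\mathcal S_jX), \tag{S1}$$

where $\mathcal S_j$ exchanges $j$ particles between the two groups. Indeed, exactly $m!\,b!\binom mj\binom bj$ permutations move $j$ particles from the first group to the second. By antisymmetry within the groups, each of them, taken with its sign, contributes $(-1)^j\operatorname{tr}(\mathcal S_jX)$.

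**Step 1: overlaps of density matrices.** Hilbert–Schmidt bounds for fixed $j$ are due to Christiansen and Visconti [26]. We need explicit dependence on $j$, so we include a direct argument.

Give each particle an extra two-valued label. Let $\omega$ be $\tau\otimes\tau$, with label 1 on the first group and label 2 on the second. Let $O$ rotate every label through an angle $\vartheta$. Equation (S1) with $X=O\omega$ gives

$$\binom{2m}{m}\operatorname{tr}(\mathcal A_{2m}O\omega)=\sum_js_j(\tau,\tau)\cos^{2(m-j)}\!\vartheta\,\sin^{2j}\!\vartheta,$$

because each exchanged pair of labels contributes $-\sin^2\vartheta$.

Setting $\vartheta=0$ shows that $\binom{2m}m\mathcal A_{2m}\omega\mathcal A_{2m}$ is a state. The left side is the expectation of the unitary $O$ in this state, so it is at most one. With $x=\tan^2\vartheta$,

$$\sum_js_j(\tau,\tau)x^j\le(1+x)^m\le e^{mx}.$$

Taking $x=j/m$ gives $s_j(\tau,\tau)\le(em/j)^j$. For $j\ge2$ we have $j!(e/j)^j\le e\sqrt j\le2^j$. Cauchy–Schwarz then yields

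$$j!\,s_j(\tau,\rho)\le(4mN)^{j/2}\qquad\text{for every even }j\ge0. \tag{S2}$$

**Step 2: adding one copy.** Fix $k$, and let $m\le k$ and $b\le N$. Equation (S1) gives

$$\binom{m+b}{b}\operatorname{tr}[\mathcal A_{m+b}(\tau\otimes\rho^{(b)})]=\sum_j(-1)^j\binom{N-j}{b-j}s_j(\tau,\rho).$$

Drop the odd terms, which are nonpositive, and use (S2) on the others. The right side is then at most $w_b/b!$, where

$$w_b=\sum_{j\ \rm even}\binom bjN^{b-j}(4kN)^{j/2}.$$

Since $\mathcal A_{m+b}=\mathcal A_{m+b}(\mathcal A_m\otimes I)$, this estimate can be applied one copy at a time. At each step, $\tau$ is the normalized antisymmetrization of the preceding factors. If that antisymmetrization vanishes, the final trace is zero. For $b_1+\dots+b_t=k$, we obtain

$$k!\operatorname{tr}\!\left[\mathcal A_k\left(\rho^{(b_1)}\otimes\dots\otimes\rho^{(b_t)}\right)\right]\le w_{b_1}\cdots w_{b_t}. \tag{S3}$$

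**Step 3: counting antisymmetric subsets.** Let $\Omega_k$ be the sum of the antisymmetrizers of all $k$-element subsets of the $tN$ particles. It is central in the group algebra of the permutations, so it acts as a scalar on each component $\lambda$.

If $\lambda$ has $r$ rows, this component contains a unit vector that is antisymmetric in $r$ particles, namely those in the first column of a tableau. On that vector, $\binom rk$ terms of $\Omega_k$ have expectation one and the others are nonnegative. The scalar is therefore at least $\binom rk$.

Group the subsets by the number $b_c$ of particles taken from copy $c$. The number of choices is absorbed in the normalization of $\rho^{(b_c)}$. With $W(z)=\sum_{b\ge0}w_bz^b$, equation (S3) gives, for $z>0$,

$$\mathbb E[r(r-1)\cdots(r-k+1)]\le k!\operatorname{tr}(\Omega_k\rho^{\otimes t})\le z^{-k}W(z)^t. \tag{S4}$$

**Step 4: choice of parameters.** Put

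$$T=\max\{t,N\},\qquad q=\sqrt{TN},\qquad k=\lceil q\rceil,\qquad a=k/T\le1,\qquad z=1/(5q).$$

Then $Nz\le a/5$ and $4kNz^2=4a/25$. After these substitutions, every term of $W(z)$ with $b\ge1$ contains at least one factor $a$. Also,

$$\sum_{b\ge0}\sum_{j\ \rm even}\binom bj\left(\tfrac15\right)^{b-j}\left(\tfrac25\right)^j=\frac12\left(\frac1{1-3/5}+\frac1{1+1/5}\right)=\frac53 .$$

Thus $W(z)\le1+2a/3$ and $W(z)^t\le e^{2k/3}\le2^k$. Equation (S4) now implies $\mathbb E(r-k+1)_+^k\le(10q)^k$.

For $k\ge2$, it follows that $(\mathbb Er^2)^{1/2}\le k-1+10q\le11q$. If $k=1$, then $t=N=r=1$. ∎

### S2 Information in One Block

We bound the Fisher information and then apply the van Trees inequality, as in [14, 18]. The highest-weight estimate below extends an argument that Rubin [18] used at the maximally mixed state.

For a positive definite $M\times M$ matrix $g$, let $\rho_g$ be the normalized restriction of $g^{\otimes N}$ to $\Lambda^N$, with 1-RDM $\gamma(g)$. Consider a block of $s\le t$ registers in the state

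$$\sigma_g=\frac{\Pi\,g^{\otimes sN}}{\operatorname{tr}(\Pi\,g^{\otimes sN})}. \tag{S5}$$

Here $\Pi$ projects either onto $(\Lambda^N)^{\otimes s}$, which gives $\sigma_g=\rho_g^{\otimes s}$, or onto $\operatorname{Sym}^s(\Lambda^N)$. The second case is used in Section S4.

For a measurement element $F$, put $p_F=\operatorname{tr}(F\sigma_g)$ and $\omega_F=\sigma_g^{1/2}F\sigma_g^{1/2}/p_F$. Continuous outcomes are treated by using densities. The states $\omega_F$ average to $\sigma_g$. Let $\Gamma_F$ and $\bar\Gamma$ be the 1-RDMs of $\omega_F$ and $\sigma_g$, summed over the $s$ registers.

For a Hermitian direction $X$, put $Y=g^{-1/2}Xg^{-1/2}$, and let $\hat Y$ act on all $sN$ particles. Differentiating (S5) gives

$$\partial_X\sigma_g=\sigma_g^{1/2}\big(\hat Y-\operatorname{tr}(\sigma_g\hat Y)\big)\sigma_g^{1/2}.$$

Consequently,

$$\partial_X\log p_F=\operatorname{tr}\!\left[Xg^{-1/2}(\Gamma_F-\bar\Gamma)g^{-1/2}\right]. \tag{S6}$$

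The trace of the Fisher information about $g$ is therefore at most $\|g^{-1}\|^2V$, where

$$V=\mathbb E\|\Gamma_F-\bar\Gamma\|_F^2=\mathbb E\|\Gamma_F\|_F^2-\|\bar\Gamma\|_F^2 .$$

**Lemma 3.** *Suppose that $\sigma_g=\mathbb E_\tau\tau^{\otimes s}$ for a random state $\tau$ on $\Lambda^N$, with 1-RDM $\gamma_\tau$. If $s\le N$, then $V\le sNG_s$. If $s>N$, then*

$$V\le11\,sNG_s+s^2\,\mathbb E\|\gamma_\tau-\mathbb E\gamma_\tau\|_F^2 .$$

*Proof.* Since $0\le\Gamma_F\le sI$ and $\operatorname{tr}\Gamma_F=sN$, we have $V\le s^2N$. This proves the first case.

For the second, work in an eigenbasis of $\Gamma_F$, whose eigenvalues are the means of the occupations $K_i$ in $\omega_F$. Every weight $(K_i)$ of $V_\lambda^M$ is majorized by $\lambda$, so $\sum_iK_i^2\le\sum_i\lambda_i^2$. Jensen's inequality and averaging over $F$ give

$$\mathbb E\|\Gamma_F\|_F^2\le\mathbb E_{\sigma_g}\sum_i\lambda_i^2 .$$

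By Frobenius's content formula, the sum of transpositions over ordered pairs of particles acts as $\sum_i\lambda_i^2-\sum_c(\lambda_c')^2$, where $\lambda_c'$ are the column lengths. Its expectation in $\tau^{\otimes s}$ is

$$s(s-1)\operatorname{tr}\gamma_\tau^2-sN(N-1)\le s^2\operatorname{tr}\gamma_\tau^2 .$$

Furthermore, $\sum_c(\lambda_c')^2\le sNr$. Lemma 2 and $r\le M$ give $\mathbb Er\le11G_s$. Subtracting $\|\bar\Gamma\|_F^2=s^2\|\mathbb E\gamma_\tau\|_F^2$ finishes the proof. ∎

In an adaptive protocol, the score of each round has mean zero given the earlier outcomes. The Fisher information of the whole record is therefore the sum of the expected conditional informations.

We use the following form of the van Trees inequality [27]. Let a parameter in $\mathbb R^d$ have prior density $\pi$, let $f:\mathbb R^d\to\mathbb R^d$ be smooth, and let $\mathcal I$ be the Fisher information of the record. Then every estimator $\tilde f$ satisfies

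$$\mathbb E\|\tilde f-f\|_2^2\ge\frac{(\mathbb E\operatorname{div}f)^2}{\mathbb E\operatorname{tr}\mathcal I+J},\qquad J=\mathbb E\|\nabla\log\pi\|_2^2 . \tag{S7}$$

It follows by integrating $\tilde f-f$ against the gradient of the joint density and applying Cauchy–Schwarz. The boundary terms vanish for both priors used below. The likelihoods are smooth, and their support does not depend on $g$.

### S3 Lower Bounds for General States

**RMSD.** Write $g=I+Y/6$, and take the prior density proportional to $\det(I-Y^2)^{3M}$ on Hermitian matrices with $\|Y\|<1$. Put $v(y)=2y/(1-y^2)$. The prior information in the variable $Y$ is finite and equals

$$J_Y=9M^2\,\mathbb E\operatorname{tr}v(Y)^2 .$$

Integration by parts and (1) also give

$$J_Y=-\mathbb E\nabla^2\log\pi=3M\,\mathbb E\left[\big(\operatorname{tr}(I+Y)^{-1}\big)^2+\big(\operatorname{tr}(I-Y)^{-1}\big)^2\right].$$

Now use $(\operatorname{tr}B)^2\le M\operatorname{tr}B^2$ and $(1+y)^{-2}+(1-y)^{-2}\le2+\tfrac32v(y)^2$. These give $J_Y\le6M^3+J_Y/2$. In the variable $g$, therefore, $J=36J_Y\le432M^3$.

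Next we bound the divergence of $\gamma(g)$. In an eigenbasis of $g$, the state $\rho_g$ occupies an $N$-element set $S$ with probability proportional to $\prod_{p\in S}g_p$. By unitary covariance, when the eigenvalues are distinct,

$$\operatorname{div}\gamma=\sum_p\frac{\partial\gamma_p}{\partial g_p}+\sum_{p\ne q}\frac{\gamma_p-\gamma_q}{g_p-g_q}=\sum_p\frac{\gamma_p(1-\gamma_p)}{g_p}+\sum_{p\ne q}\frac{\Pr(p\in S,\ q\notin S)}{g_p}.$$

Since $g_p\le7/6$, this is at least $\tfrac67N(M-N)\ge3NM/7$.

Finally, $\|g^{-1}\|\le6/5$. Lemma 3 with $\tau=\rho_g$ gives $\operatorname{tr}\mathcal I\le\tfrac{36}{25}\cdot11\,nNG_t\le16\,nNG_t$. Equation (S7) yields

$$\mathbb E\|\tilde\gamma-\gamma(g)\|_F^2\ge\frac{(3NM/7)^2}{16\,nNG_t+432M^3}\ge Q:=\frac{N^2M^2}{88\,nNG_t+2352M^3}. \tag{S8}$$

This proves (6). Applying (6) to states supported on $2N$ orbitals, and using $G_t\le t$, proves the first bound in (7).

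**One unknown orbital.** Fix $N-1$ occupied orbitals, and place the last electron in a Haar-random orbital $u$ within $d$ of the remaining orbitals. The optimal mean fidelity for estimating $u$ from $n$ copies is $(n+1)/(n+d)$ [28].

Round the corresponding block of $\tilde\gamma$ to a nearest rank-one projector $vv^\dagger$ in operator norm. This at most doubles the error, and $\|uu^\dagger-vv^\dagger\|^2=1-|u^\dagger v|^2$. The mean squared operator error of that block is thus at least $(d-1)/(4(n+d))$.

Taking $d=M-N+1$ proves the second bound in (8). Taking $d=2$, where the block has four elements, proves the second bound in (7).

**Operator norm.** For $M\le3$, the first bound in (8) is smaller than the second, so assume $M\ge4$. Take $g=I+yy^\dagger$ with $y=(\sqrt{M/N},x)$. Let the entries of $x\in\mathbb C^{M-1}$ be independent complex Gaussians of variance $1/N$. In real coordinates, $J=4N(M-1)$.

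Put $b=|y|^2$. The orbital $y/|y|$ has occupation $(1+b)N/(M+bN)$, and all orthogonal orbitals have equal occupations. Hence $\gamma(g)$ is a multiple of $I$ plus $\kappa(b)yy^\dagger$, where

$$\kappa(b)=\frac{N(M-N)}{(M-1)(M+bN)} .$$

The off-diagonal part of its first column is $f(x)=\sqrt{M/N}\,\kappa(b)\,x$. The Euclidean error in this column is at most the operator error.

Since $-b\kappa'(b)\le\kappa(b)$, we have $\operatorname{div}f\ge2(M-2)\sqrt{M/N}\,\kappa$. Jensen's inequality and $\mathbb Eb\le2M/N$ give $\mathbb E\kappa\ge N/(6M)$. Thus $\mathbb E\operatorname{div}f\ge\sqrt{NM}/6$.

By (S6), the score about $x$ from a block of size $s$ has length at most

$$2\left|g^{-1/2}(\Gamma_F-\bar\Gamma)g^{-1/2}y\right|\le2s,$$

because $\|g^{-1/2}\|\le1$, $|g^{-1/2}y|\le1$ and $\|\Gamma_F-\bar\Gamma\|\le s$. Hence $\operatorname{tr}\mathcal I\le4nt$, and (S7) proves the first bound in (8). ∎

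### S4 Lower Bound for Pure States

We compare an experiment on one fixed pure state with an experiment in which the state is redrawn for every block. One-sided likelihood comparisons of this kind were used in [29]. By adding discarded copies, we may assume that the protocol always uses exactly $n$ copies.

Use the first prior of Section S3, and put $\beta=\binom MN^{-1/2}$. The hypothesis gives $\beta\max\{n,M\}^2\le10^{-6}$. Since $\binom MN\ge2^N$,

$$\|\rho_g\|\le(7/5)^N\binom MN^{-1}\le\beta .$$

Let $z\in\Lambda^N$ be a centered, circular complex Gaussian vector with covariance $\rho_g$. Put $\psi=z/|z|$ and $m_s=\mathbb E|z|^{2s}$. Wick's formula expresses $m_s$ as a sum over permutations, in which a cycle of length $l$ contributes $\operatorname{tr}\rho_g^l\le\beta^{l-1}$. For $s\le2n$, therefore,

$$1\le m_s\le\prod_{j<s}(1+j\beta)\le1.01 .$$

Let $\mu_s$ be the Gaussian law reweighted by $|z|^{2s}/m_s$.

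**The random state has almost the prescribed 1-RDM.** Put $B_a=\hat X_a-\operatorname{tr}(X_a\gamma(g))$ and $q_a=z^\dagger B_az$. Each $q_a$ is a linear combination of independent centered exponential variables. Hence

$$\mathbb Eq_a^4\le9(\mathbb Eq_a^2)^2,\qquad \mathbb Eq_a^2=\operatorname{tr}(\rho_gB_a\rho_gB_a)\le\beta\operatorname{tr}(\rho_gB_a^2).$$

For $2\le s\le n$, Cauchy–Schwarz and (1) give

$$\mathbb E_{\mu_s}\|\gamma_\psi-\gamma(g)\|_F^2\le\sum_a\mathbb E\big[|z|^{2s-4}q_a^2\big]\le3\sqrt{m_{2s-4}}\,\beta NM\le4\beta NM. \tag{S9}$$

**Redrawn states.** Suppose that each block of size $s$ receives $\psi^{\otimes s}$, with a new $\psi$ drawn from $\mu_s$. By Wick's formula, its average state is (S5) with the symmetric projector. Lemma 3 and (S9) give $V\le12\,sNG_s$. Repeating the derivation of (S8) shows that the mean squared Frobenius error about $\gamma(g)$ is at least $Q/1.08$.

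**One fixed state.** Now draw $\psi$ once from $\mu_n$. A record with block sizes $s_b$ and measurement elements $F_b$ has probability

$$\frac1{m_n}\,\mathbb E\prod_b\langle z^{\otimes s_b}|F_b|z^{\otimes s_b}\rangle .$$

Each factor is a sum of squared moduli of homogeneous polynomials. Bombieri's inequality [30] states that $\mathbb E|P_1P_2|^2\ge\mathbb E|P_1|^2\,\mathbb E|P_2|^2$ for homogeneous polynomials in a standard complex Gaussian vector. It applies here because $z$ is a linear image of such a vector.

The probability above is therefore at least $1/m_n$ times the probability of the same record with redrawn states. The mean squared error about $\gamma(g)$ is consequently at least $Q/(1.08\cdot1.01)\ge0.9Q$.

Finally, $4\beta NM/Q\le4\beta(88n+2352M^2)\le0.01$. Minkowski's inequality and (S9) give

$$\mathbb E\|\tilde\gamma-\gamma_\psi\|_F^2\ge(\sqrt{0.9}-0.1)^2\,Q\ge Q/2 .$$

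Some pure state has at least this mean squared error, which completes the proof of Theorem 3. ∎
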